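\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\N{\mathscr{S}}
\def\Y{\mathcal{Y}}
\def\vac{{\boldsymbol{1}}}
\def\be{\beta}
\def\om{\omega}
\def\la{\lambda}
\def\ka{\kappa}
\def\d{\partial}
\def\bchi{\bar\chi}
\def\bpsi{\bar\psi}
\def\bxi{\bar\xi}
\def\bet{\bar\eta}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\chg{chg}

\begin{document}

\title[Minimal models of logarithmic vertex algebras]
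{Minimal Models of Logarithmic Vertex Algebras\\ at Central Charge Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all minimal models of the Gurarie--Ludwig algebra, the logarithmic vertex algebra generated by the $c=0$ stress-energy tensor, its logarithmic partner and two fermions. Its simple quotient is $C_2$-cofinite if and only if the logarithmic coupling is $\be=\frac32-\frac6{q^2}$ for an integer $q\ge2$. The first nontrivial case is the value $\be=\frac56$ of dilute polymers. We present each of these algebras by one relation and list its $q(q-1)/2$ irreducible modules. Equivalently, the simple principal $W$-algebra of $\mathfrak{psl}(2|2)$ is $C_2$-cofinite exactly at the levels $\pm1/q$, where it is not rational; this answers a question of Fehily, Raymond and Ridout. We also prove the rule for the decoupling of null vectors conjectured by Gurarie and Ludwig.
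\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Among the simple Virasoro vertex algebras, the minimal models are the ones with finitely many irreducible modules \cite{BPZ,W}. The minimal model of central charge $c=0$ is trivial, although percolation, polymers and critical disordered systems all have $c=0$. Gurarie and Ludwig \cite{GL1,GL2} proposed to describe such systems by adjoining to the Virasoro vector $\om$ a logarithmic partner $\ell$ and two fermions $\xi,\bxi$ of weight $2$. Here
\[
L_0\ell=2\ell+\om\,,\qquad L_2\ell=\be\vac\,,
\]
and the number $\be$ takes over the role of the central charge. They posed the problem of classifying the representations of this algebra. Bakalov and Villarreal \cite{BV} introduced \emph{logarithmic vertex algebras} (logVAs), in which its operator product expansions (OPEs) have a precise meaning, and singled out the same problem as the next step.

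In this paper, we determine the minimal models of the Gurarie--Ludwig logVA $V^\be$ and their irreducible modules. Our main result (Theorem \ref{main}) is that the simple quotient $V_\be$ is $C_2$-cofinite if and only if it has finitely many irreducible modules, and that this happens exactly when
\begin{equation}\label{series}
\be=\frac32-\frac6{q^2}=0,\ \frac56,\ \frac98,\ \frac{63}{50},\ \frac43,\ \dots\qquad(q=2,3,4,\dots)\,.
\end{equation}
For these values, $V_\be$ is obtained from $V^\be$ by imposing the single relation
\[
\xi_{-q}\cdots\xi_{-3}\,\xi_{-2}\vac=0\,.
\]
It has $q(q-1)/2$ irreducible modules. They have lowest weights $xy/q$ and are labeled by the integer points of the ``Kac table''
\begin{equation}\label{Kq}
\begin{split}
K_q={}&\{(x,y)\mid 0\le y\le x,\ \ 0<x+y<q\}\\
&\cup\{(x,y)\mid y>0,\ \ q+y<x<2q-y\}\,.
\end{split}
\end{equation}

The result has two sources of interest. The first is logarithmic conformal field theory. The values $\be=\frac56$ and $\be=-\frac58$, found in \cite{GL1}, are now attributed to dilute polymers and to percolation, respectively \cite{MR}. The first of them is the case $q=3$ of \eqref{series}, and we recover from $V_{5/6}$ the boundary exponents of polymers with an even number of legs. The second is not in the series. The standard $C_2$-cofinite algebra at $c=0$, the triplet algebra $\mathcal W_{2,3}$ \cite{FGST,AM2}, has a one-dimensional simple quotient. In contrast, $V_{5/6}$ is simple and contains the pair $\om,\ell$. We also prove, for the whole Virasoro Kac table, the rule by which Gurarie and Ludwig attached the two values of $\be$ to null vectors (Theorem \ref{decouple}).

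The second is the search for $C_2$-cofinite vertex algebras that are not rational. The classical examples are symplectic fermions and the triplet algebras \cite{Ab,AM1}; a principal $W$-algebra of type $D_4$ was added recently \cite{AV}. We realize $V^\be$ inside the principal $W$-algebra $W^k$ of $\mathfrak{psl}(2|2)$, with $\be=\frac32-6k^2$, by removing a pair of symplectic fermions. Fehily, Raymond and Ridout \cite{FRR} computed the OPEs of $W^k$, classified its irreducible highest-weight modules, and found the levels at which it is not simple. They identified the simple quotient $W_k$ for $k=\pm\frac12$, examined two more examples, and asked whether $W_k$ is $C_2$-cofinite and non-rational when $W^k$ is not simple. We show that this holds precisely for $k=\pm1/q$ (Corollary \ref{cor}). This gives infinitely many simple, $C_2$-cofinite, non-rational vertex operator superalgebras, all of central charge $-2$.

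The proofs rest on an infinite chain of \emph{odd reflections}. The algebra $W^k$ contains two fermions $\chi,\psi$ of positive charge. We start from a highest-weight vector and apply $\psi_{-m}\chi_{-m}$ for $m=1,2,\dots$ in turn. When the result is zero, we apply only $\chi_{-m}$ and call $m$ a \emph{gap}. In suitable coordinates $\langle x,y\rangle$, the highest weight changes only at the gaps, by the rule
\[
\langle m,y\rangle\longmapsto\langle m,y-1/k\rangle\,.
\]
One gap can produce the next, and the process can go on forever only if $1/k$ is an integer. For $k=1/q$, we prove that the irreducible $W_k$-modules are exactly those with infinitely many gaps. Chains of odd reflections are a standard tool for affine Lie superalgebras (see, e.g., \cite{GS}), and there are versions for finite $W$-algebras and Yangians \cite{BBG,Mo}. Our extremal vectors are analogous to those used for the $N=2$ algebra in \cite{FST}.

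Section \ref{s2} is preparatory. There we construct $V^\be$ and identify its modules with $W^k$-modules, adapting the vacuum space construction of \cite[Chapter 14]{DL}. The OPEs of $V^\be$ are those listed in \cite{BV}, with one additional term that the Borcherds identity requires (Remark \ref{extra}). In Section \ref{s3}, we compute the odd reflections. Section \ref{s4} contains the proof of the main theorem, and Section \ref{s5} treats $\be=\frac56$ and $\be=-\frac58$.

All spaces are superspaces over $\CC$, with the usual sign rule, and $\ZZ_+=\{0,1,2,\dots\}$. Modules are of positive energy, that is, graded with degrees bounded below. They are counted up to change of parity.

\section{The Gurarie--Ludwig logVA}\label{s2}

After recalling the algebra $W^k$, we show that its vacuum space for the symplectic fermions is a logVA with the same representation theory. We then compute the OPEs of this logVA.

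\subsection{The principal $W$-algebra of $\mathfrak{psl}(2|2)$}\label{s2.1}

Fix $k\in\CC$, and set $\ka=k^2-\frac14$ and $\be=-6\ka$. By \cite[Section 2.3]{FRR}, the vertex algebra $W^k$ is freely generated by odd vectors $\chi,\bchi$ of weight $1$, odd vectors $\psi,\bpsi$ of weight $2$, and even vectors $\om,H$ of weight $2$ ($\om$ is called $S$ there). Writing $ab$ for $a_{(-1)}b$ and $\d$ for the translation operator, the $\la$-brackets are
\begin{equation}\label{ope}
\begin{split}
[\chi_\la\chi]&=[\chi_\la\psi]=[\chi_\la\om]=0\,,\qquad [\chi_\la\bchi]=2\la\,,\qquad [\chi_\la\bpsi]=\om\,,\\
[\chi_\la H]&=\psi-3\ka\la\chi\,,\qquad [\psi_\la\psi]=\chi\psi\,,\\
[\psi_\la\bpsi]&=\tfrac{\ka}2\la^3+(\la+\tfrac\d2)\bigl(3\ka\chi\bchi-2H-\tfrac12\om\bigr)+\tfrac12(\chi\bpsi+\bchi\psi)\,,\\
[H_\la\psi]&=\tfrac\ka4(3\la^2+3\la\d+\d^2)\chi+\tfrac14\d\psi-\chi\bigl(H+\tfrac32k^2\om\bigr)\,,\\
[H_\la H]&=(1-3k^2)\ka\bigl(\tfrac12\la^3+3(\la+\tfrac\d2)(\chi\bchi)\bigr)+\tfrac12(7k^2-1)(\la+\tfrac\d2)\om\,,\\
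[\om_\la\om]&=(\d+2\la)\om\,,\qquad[\om_\la\psi]=(\d+2\la)\psi-\tfrac12\chi\om\,,\\
[\om_\la H]&=-\tfrac\ka2\la^3+(\la+\tfrac\d2)(2H-3\ka\chi\bchi)+\tfrac\la2\om+\tfrac12(\chi\bpsi-\bchi\psi)\,.
\end{split}
\end{equation}
The others follow from skew-symmetry and from the automorphism
\[
\sigma\colon\quad\chi\mapsto\bchi\mapsto-\chi\,,\quad\psi\mapsto\bpsi\mapsto-\psi\,,\quad\om\mapsto\om\,,\quad H\mapsto H\,.
\]
In \cite{FRR} the level is nonzero. The structure constants in the PBW basis are polynomials in $k^2$, so they define a vertex algebra for $k=0$ as well.

The modes $L_n$ of $\om$ satisfy the Virasoro relations with $c=0$. The conformal vector of $W^k$ is $\om^W=\om-\frac12\chi\bchi$. It has central charge $-2$, and we denote its modes by $L^W_n$. There is a second grading by \emph{charge}, with $\chg\chi=\chg\psi=1$, $\chg\bchi=\chg\bpsi=-1$ and $\chg\om=\chg H=0$. The algebra $W^k$ has a unique maximal ideal $J$, which is therefore $\sigma$-invariant and graded by charge. We let $W_k=W^k/J$.

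For $a$ of weight $\Delta_a$, we write $Y^W(a,z)=\sum_na_nz^{-n-\Delta_a}$. Besides untwisted modules, we will consider \emph{Ramond} modules, in which the modes of odd vectors are indexed by $\frac12+\ZZ$. In both cases the Borcherds identity gives, for any mode index $t$ of $a$,
\begin{equation}\label{nop}
\sum_{j\ge0}\binom{t+\Delta_a-1}{j}(a_{(j-1)}b)_n=\sum_{i<t}a_ib_{n-i}+(-1)^{p(a)p(b)}\sum_{i\ge t}b_{n-i}a_i\,,
\end{equation}
where $p(a)$ is the parity of $a$.

\subsection{Vacuum spaces}\label{s2.2}

Recall from \cite[Section 3]{BV} that a logVA is a superspace $V$ with a vacuum vector $\vac$, an even operator $T$ killing $\vac$, products $\mu_{(n)}\colon V\otimes V\to V$ $(n\in\ZZ)$, and a \emph{braiding map} $\N$. The latter is an even, symmetric, locally nilpotent element of $\End V\otimes\End V$, whose tensor factors are supercommuting derivations of all $\mu_{(n)}$. Put
\[
X(z)=\sum_n\mu_{(n)}z^{-n-1}\colon V\otimes V\to V(\!(z)\!)\,,\qquad Y(z)=X(z)z^{-\N}\,,
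\]
and $Y(a,z)b=Y(z)(a\otimes b)$. One requires that $Y(\vac,z)=I$, $Y(a,z)\vac\in a+zV[\![z]\!]$ and $[T,Y(a,z)]=\frac{d}{dz}Y(a,z)$. The last axiom is locality: for $r$ large and even, depending only on $a$ and $b$, the series
\begin{equation}\label{loc}
Y(z_1)(I\otimes Y(z_2))\,z_1^{r+\N_{12}}(1-z_2/z_1)^{r+\N_{12}}(a\otimes b\otimes v)
\end{equation}
is supersymmetric under $(a,z_1)\leftrightarrow(b,z_2)$. With $P$ the transposition of factors, the Borcherds identity of \cite[Section 3.6]{BV} reads
\begin{equation}\label{bor}
\begin{split}
\sum_{j\ge0}&(-1)^j\mu_{(m+n-j)}(I\otimes\mu_{(l+j)})\binom{n+\N_{12}}j\\
&-\sum_{j\ge0}(-1)^{n+j}\mu_{(n+l-j)}(I\otimes\mu_{(m+j)})\binom{n+\N_{12}}j(P\otimes I)\\
&=\sum_{j\ge0}\mu_{(m+l-j)}(\mu_{(n+j)}\otimes I)\binom{m+\N_{13}}j\,,\qquad l,m,n\in\ZZ\,.
\end{split}
\end{equation}

Let $W$ be either $W^k$ or $W_k$, and let $M$ be an untwisted $W$-module. Since $[\chi_m,\bchi_n]=2m\delta_{m,-n}$, we have $M=F\otimes\Omega(M)$, where
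\[
F=\textstyle\bigwedge(\chi_{-m},\bchi_{-m})_{m>0}\,,\qquad\Omega(M)=\{v\in M\mid\chi_mv=\bchi_mv=0,\ m>0\}\,.
\]
Let $\pi\colon M\to\Omega(M)$ be the projection. The operators $\eta=\chi_0$ and $\bet=\bchi_0$ commute with $\pi$, anticommute with each other, and square to zero. For $a\in V=\Omega(W)$ and $v\in\Omega(M)$, we define
\begin{equation}\label{defV}
\mu_{(n)}(a\otimes v)=\pi(a_{(n)}v)\,,\qquad\N=\tfrac12(\bet\otimes\eta-\eta\otimes\bet)\,,\qquad T=L_{-1}\,.
\end{equation}

\begin{definition}
We set $V^\be=\Omega(W^k)$ and $V_\be=\Omega(W_k)$. Let $V$ be one of them. A \emph{$V$-module} is a $\ZZ_+$-graded superspace $N$ with anticommuting, odd, square-zero operators $\eta,\bet$ of degree $0$, and even products $\mu_{(n)}\colon V\otimes N\to N$ of degree $-n-1$. We require that $\eta,\bet$ are derivations of the products, that $X(\vac,z)=I$, and that \eqref{bor} holds on $V\otimes V\otimes N$. An \emph{ideal} is a submodule of $V$. We call $V$ \emph{$C_2$-cofinite} if $C_2(V)=\sum_{n\le-2}\mu_{(n)}(V\otimes V)$ has finite codimension.
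\end{definition}

\begin{proposition}\label{vacuum}
Let\/ $W=W^k$ or\/ $W_k$, and\/ $V=\Omega(W)$.
\begin{enumerate}
\item With the operations \eqref{defV}, $V$ is a conformal logVA with conformal vector\/ $\om$ and central charge\/ $0$.
\item The functor\/ $\Omega$ is an equivalence from untwisted\/ $W$-modules to\/ $V$-modules. In particular, $V_\be$ is the unique simple quotient of\/ $V^\be$.
\item $V$ is\/ $C_2$-cofinite if and only if\/ $W$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (2). Let $N$ be a graded superspace with operators $\eta,\bet$ as above, so that the fields $\chi(z),\bchi(z)$ act on $M=F\otimes N$. Call an even linear map $a\mapsto\Y(a,z)$ from $W$ to fields on $M$ \emph{covariant} if, for $g=\chi,\bchi$, every $\Y(a,z)$ is local with $g(z)$ and $\Y(g_{(n)}a,z)=g(z)_{(n)}\Y(a,z)$. The fields local with $\chi(z),\bchi(z)$ form a module for the symplectic fermions, and the module $W=F\otimes V$ is induced from $V$. Hence a covariant map is the same as a map on $V$ such that
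\begin{equation}\label{cov}
[\chi_m,\Y(a,z)]=z^m\Y(\eta a,z)\,,\qquad[\bchi_m,\Y(a,z)]=z^m\Y(\bet a,z)\,.
\end{equation}
These relations express all matrix elements of $\Y$ through $X(z)=\pi\Y(z)|_{V\otimes N}$.

Conversely, every $X(z)$ that commutes with $\eta,\bet$ arises in this way. Indeed, put $\N^{(m)}=\frac12(\bet\otimes\chi_m-\eta\otimes\bchi_m)$ on $V\otimes M$. Then $[I\otimes\chi_m,\N^{(n)}]=m\delta_{m,-n}\,\eta\otimes I$, and likewise with bars. So \eqref{cov} is solved by
\begin{equation}\label{dress}
\Y(z)=(I_F\otimes X(z))\exp\Bigl(\sum_{m>0}\frac{\N^{(-m)}}mz^m\Bigr)\exp\Bigl(-\sum_{m>0}\frac{\N^{(m)}}mz^{-m}\Bigr).
\end{equation}
For $a,b\in V$ and $v\in N$, we obtain
\begin{align}
\pi\Y(a,z_1)\Y(b,z_2)v&=X(z_1)(I\otimes X(z_2))(1-z_2/z_1)^{\N_{12}}(a\otimes b\otimes v)\,,\label{prod}\\
\pi\Y(Y^W(a,z_0)b,z_2)v&=X(z_2)(X(z_0)\otimes I)(1+z_0/z_2)^{\N_{13}}(a\otimes b\otimes v)\,.\label{iter}
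\end{align}
The first formula follows from $[\N^{(m)}_{13},\N^{(n)}_{23}]=m\delta_{m,-n}\N_{12}$. The second follows from \eqref{dress} for $Y^W$, together with the identity
\[
\pi\Y(z)(\chi_{-m}\otimes I)=(-1)^{m-1}z^{-m}\,\pi\Y(z)(I\otimes\eta)\quad\text{on }W\otimes N\qquad(m>0)
\]
and its barred version. By \eqref{prod} and \eqref{iter}, applying $\pi$ to the ordinary Borcherds identity for $a,b,v$ gives exactly \eqref{bor}. Thus $\Omega$ takes $W$-modules to $V$-modules.

Now let $N$ be a $V$-module, and let $\Y$ be the corresponding covariant map. For $a,b\in V$, let $B_{l,m,n}(a,b)\in\End M$ be the difference of the two sides of the ordinary Borcherds identity. Covariance gives
\[
[\chi_i,B_{l,m,n}(a,b)]=B_{l,m+i,n}(\eta a,b)+(-1)^{p(a)}B_{l+i,m,n}(a,\eta b)\,,
\]
and similarly for $\bchi_i$. Since all $\pi B_{l,m,n}(a,b)$ vanish on $N$, all $B_{l,m,n}(a,b)$ vanish. Therefore $\chi(z),\bchi(z)$ and the $\Y(a,z)$ generate a vertex algebra of fields on $M$, and $\Y(a_{(n)}b)=\Y(a)_{(n)}\Y(b)$ for $a,b\in V$. This equation extends to all $b\in W$, because the relations $[\chi_m,a_{(n)}]=(\eta a)_{(m+n)}$ and their barred versions hold on both sides. As $V,\chi,\bchi$ generate $W$, the map $\Y$ is a homomorphism, and $M$ is a $W$-module. Morphisms correspond by \eqref{dress}.

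(1) The operators $\eta,\bet$ are derivations and $\N^3=0$, so $\N$ is a braiding map. The series \eqref{loc} equals $(z_1-z_2)^r$ times the operator in \eqref{prod}, applied to $z_1^{-\N_{13}}z_2^{-\N_{23}}(a\otimes b\otimes v)$. Hence locality follows from locality in $W$, for the finitely many pairs obtained from $a,b$ by applying $\eta,\bet$. The vacuum axiom is clear.

Since $\eta\om=\bet\om=0$, identity \eqref{bor} with $m=n=0$ shows that $T$ is a derivation. We have $Ta=\pi\d a=\mu_{(-2)}(a\otimes\vac)$. Taking $m=0$, $n=-2$ and middle argument $\vac$ in \eqref{bor}, we get $\mu_{(l)}(T\otimes I)=-\mu_{(l-1)}(l+\N)$. This says that $Y(Ta,z)=\frac d{dz}Y(a,z)$. Finally,
\begin{equation}\label{L0}
L_0=L_0^W+\tfrac12\eta\bet\qquad\text{on }\Omega(M)\,,
\end{equation}
so $L_0$ is locally finite on $V$.

(3) For $a,b\in W$, we can use covariance to remove all creation operators $\chi_{-m},\bchi_{-m}$ from $\pi(a_{(n)}b)$, first those in $a$ and then those in $b$. This only lowers $n$. Hence $\pi C_2(W)=C_2(V)$, and $V/C_2(V)$ is the quotient of the supercommutative algebra $W/C_2(W)$ by the two odd elements $\chi,\bchi$. One is finite dimensional if and only if the other is.
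\end{proof}

\subsection{Operator product expansions}\label{s2.3}

The weight $2$ subspace of $V^\be$ has the basis
\[
\om\,,\qquad\xi=-\psi\,,\qquad\bxi=\bpsi\,,\qquad\ell=2H-3\ka\chi\bchi+\tfrac14\om\,,
\]
on which $\eta\ell=-2\xi$, $\bet\ell=2\bxi$ and $\bet\xi=\eta\bxi=\om$. Since $W^k=F\otimes V^\be$, the space $V^\be$ has the bigraded dimension of a free differential superalgebra on these four vectors. They generate $V^\be$ by Proposition \ref{vacuum}(2). For $a=\ell,\xi,\bxi$, the symbol $a_n$ will mean $\mu_{(n+1)}(a\otimes\,\cdot\,)$. Applying $\pi$ to \eqref{ope}, we find that $\xi,\bxi$ are primary and
\begin{gather*}
L_0\ell=2\ell+\om\,,\qquad L_2\ell=\be\vac\,,\qquad\xi_{-1}\xi=0\,,\qquad\ell_2\ell=0\,,\\
\xi_2\bxi=\tfrac\be2\vac\,,\qquad\xi_0\bxi=\ell+\tfrac14\om\,,\qquad\xi_{-1}\bxi=\tfrac12T(\xi_0\bxi)\,,\\
\ell_0\xi=\tfrac12\xi\,,\qquad\ell_{-1}\xi=\tfrac34T\xi\,,\qquad
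\ell_0\ell=\ell+\bigl(\tfrac{15}8-\tfrac\be3\bigr)\om\,,\qquad\ell_{-1}\ell=\tfrac12T(\ell_0\ell)\,.
\end{gather*}
The other products $a_nb$ of $\ell,\xi,\bxi$ with $n\ge-1$ follow from $\sigma$ and skew-symmetry, or vanish because of weight and charge.

\begin{remark}\label{extra}
These products and the braiding map are those of Gurarie and Ludwig as given in \cite[Section 4.4]{BV}, except for the multiple of $\om$ in $\ell_0\ell$. That term is forced by the other products. Indeed, \eqref{bor} with $n=0$ and $l=m=1$, applied to $\ell\otimes\xi\otimes\bxi$, becomes
\[
\ell_0\ell+\bigl(\tfrac18+\tfrac\be4\bigr)\om=\ell+\bigl(2-\tfrac\be{12}\bigr)\om\,.
\]
We therefore call $V^\be$ the \emph{Gurarie--Ludwig logVA}. We do not use the presentation by modes from \cite{BV}.
\end{remark}

\section{Odd reflections}\label{s3}

In this section, $k$ is arbitrary. We introduce a sequence of highest-weight conditions for $W^k$, compute how to pass from each to the next, and solve the resulting recursion.

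\subsection{Extremal vectors}

Modules may be untwisted or Ramond. We put $n_0=0$ in the first case and $n_0=-\frac12$ in the second. A module is \emph{bigraded} if it is graded by $L_0^W$-eigenvalues and by a compatible charge. By a \emph{basic mode} we mean a mode of $\chi,\bchi,\psi,\bpsi,\om$ or $H$.

\begin{lemma}\label{span}
Let\/ $u$ be a vector in a module, and fix a total order on the basic modes. The submodule generated by\/ $u$ is spanned by the ordered monomials applied to\/ $u$ in which no odd mode is repeated and no mode that kills\/ $u$ occurs.
\end{lemma}

\begin{proof}
Let $M_d$ be the span of the vectors $g^1_{j_1}\cdots g^r_{j_r}u$, where the $g^i$ are generators with $\sum\Delta_{g^i}\le d$. By \eqref{nop} and induction on $\Delta_a$, every mode of $a\in W^k$ maps $M_d$ to $M_{d+\Delta_a}$. Hence $[g_i,g'_j]$ raises $d$ by at most $\Delta_g+\Delta_{g'}-1$. So the basic modes supercommute on $\bigoplus_d M_d/M_{d-1}$, and the lemma follows by induction on $d$.
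\end{proof}

\begin{definition}
Let $n\in n_0+\ZZ_+$. A nonzero homogeneous vector $v$ in a bigraded module is \emph{$n$-extremal} if it is an eigenvector of $H_0$ and
\[
\chi_jv=\psi_jv=0\ \ (j\ge-n),\quad\bchi_jv=\bpsi_jv=0\ \ (j>n),\quad L_jv=H_jv=0\ \ (j>0).
\]
Its \emph{label} is the pair $(h,\rho)\in\CC^2$ defined by
\begin{equation}\label{label}
L_0^Wv=(h+n^2+n)v\,,\qquad4H_0v=\bigl(\rho-2h-k^2(6n^2+6n+1)\bigr)v\,.
\end{equation}
\end{definition}

Apply \eqref{nop} to $v$, with $t=-n$ for $a=\chi$ and $t=n+1$ for $a=\bchi$. The right-hand side vanishes in the three cases below, and we get
\begin{equation}\label{zero}
(\chi\bchi)_0v=-n(n+1)v\,,\quad(\chi\bpsi)_0v=nL_0v\,,\quad(\bchi\psi)_0v=(n+1)L_0v\,.
\end{equation}
In particular,
\begin{equation}\label{s}
L_0v=\bigl(h+\tfrac12n(n+1)\bigr)v\,.
\end{equation}

Define the \emph{$n$-degree} as the eigenvalue of $L_0^W-(n+\frac12)\chg$. The basic modes required to kill $v$ are exactly those of negative $n$-degree, and only $L_0,H_0$ have $n$-degree zero. By Lemma \ref{span}, $\CC v$ is the component of least $n$-degree of the submodule generated by $v$. Hence every mode of negative $n$-degree, basic or not, kills $v$. In an irreducible module, $v$ is unique up to a scalar.

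The next lemma is essentially contained in \cite[Section 3]{FRR}.

\begin{lemma}\label{hw}
Every irreducible\/ $W^k$-module is bigraded and contains an\/ $n_0$-extremal vector. In each of the two sectors, its label gives a bijection from the irreducible modules onto\/ $\CC^2$.
\end{lemma}

\begin{proof}
The irreducible modules correspond to the simple modules of the (twisted) Zhu algebra $Z$. Since $W^k$ is freely generated, $Z$ has a PBW basis in the generators that have integer modes \cite{DK}. The class of $\om^W$ is central. Thus $Z=\CC[\om^W,H]$ in the Ramond case.

In the untwisted case, write $Z=Z_-\oplus Z_0\oplus Z_+$ according to the sign of the charge. Only the charges $-2,\dots,2$ occur, so $Z_\pm$ are nilpotent. In $Z$ we have $\chi^2=0$ and $\chi\psi=-\psi\chi=2\psi^2$. So the PBW basis with $\chi,\psi$ on the right gives $Z_0/(Z_0\cap ZZ_+)=\CC[\om^W,H]$. A simple module contains $v\ne0$ with $Z_+v=0$. For $0\ne w\in Z_0v$, we have $v\in Zw=Z_0w+Z_-w$, while $v\notin Z_-v$ by nilpotency. This shows first that $Z_0v\cap Z_-v=0$, and then that $Z_0v$ is a simple $Z_0$-module. Hence $Z_0v=\CC v$.

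Conversely, each character of $\CC[\om^W,H]$ induces a nonzero graded $Z$-module $Zv$ with $Z_+v=0$. Its proper submodules lie in $Z_-v$. So it has a unique simple quotient, which is graded.
\end{proof}

\subsection{The reflection rule}

To a label $(h,\rho)$, we attach the polynomial
\[
\varphi(t)=h^2-\rho\,t^2+k^2t^4\,.
\]

\begin{proposition}\label{refl}
Let\/ $v$ be\/ $(m-1)$-extremal with label\/ $(h,\rho)$, and let\/ $v'=\psi_{-m}\chi_{-m}v$.
\begin{enumerate}
\item $\bpsi_m\bchi_mv'=-\varphi(m)v$.
\item If\/ $v'\ne0$, then\/ $v'$ is\/ $m$-extremal with label\/ $(h,\rho)$.
\item If\/ $v'=0$, then\/ $\varphi(m)=0$, and\/ $\chi_{-m}v$ is\/ $m$-extremal with label\/ $(h-m,\,\rho+1-2h/m)$. The polynomial of the new label also vanishes at\/ $m$.
\item In an irreducible module, $v'=0$ if and only if\/ $\varphi(m)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H_0v=\theta v$ and $L_0v=sv$, so that $s=h+\frac12m(m-1)$. Put $w=\chi_{-m}v$. Since $\bchi_mw=-2mv$ and $m>0$, we have $w\ne0$.

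(1) From \eqref{ope}, we get $\bpsi_mw=sv$ and
\begin{equation}\label{r1}
\bchi_mv'=2m\psi_{-m}v-sw\,,
\end{equation}
as well as
\[
[\psi_{-m},\bpsi_m]=-\tfrac\ka2(m^3-m)-m\bigl(3\ka\chi\bchi-2H-\tfrac12\om\bigr)_0+\tfrac12(\chi\bpsi+\bchi\psi)_0\,.
\]
By \eqref{zero}, this gives $\bpsi_m\psi_{-m}v=gv$, where
\[
g=2m\theta+\tfrac12(3m-1)s+\tfrac12\ka\,m(m-1)(5m-1)\,.
\]
Hence $\bpsi_m\bchi_mv'=(2mg-s^2)v$, and by \eqref{label},
\[
s^2-2mg=h^2-m^2(4\theta+2h)-k^2m^2(m-1)(5m-1)=\varphi(m)\,.
\]

For the other parts, grade the module by $L_0^W-m\chg$. The basic modes of negative degree kill $v$. Those of degree zero are $\chi_{-m},\psi_{-m},\bchi_m,\bpsi_m,L_0,H_0$. By Lemma \ref{span}, the lowest component of the submodule generated by $v$ is spanned by $v$, $w$, $\psi_{-m}v$ and $v'$. Therefore $v'$ satisfies the vanishing conditions for an $m$-extremal vector, and so does $w$ when $v'=0$. The $L_0^W$-eigenvalues are clear, so it remains to compute $H_0$. By \eqref{ope},
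\begin{equation}\label{r2}
H_0w=(\theta-3\ka m)w-\psi_{-m}v\,.
\end{equation}

(2) Let $G=H+\frac32k^2\om$. Modulo a multiple of $\chi_{-m}$, which kills $w$, we have
\[
[H_0,\psi_{-m}]\equiv\tfrac14(m-2)\psi_{-m}-(\chi G)_{-m}\,.
\]
Formula \eqref{nop} with $t=-m$ gives $(\chi G)_{-m}w=m\psi_{-m}w=mv'$. Moreover, $\psi_{-m}^2v=\frac12(\chi\psi)_{-2m}v=-\frac12v'$. Using \eqref{r2}, we obtain
\[
H_0v'=\bigl(\tfrac14(m-2)-m+\theta-3\ka m+\tfrac12\bigr)v'=(\theta-3k^2m)v'\,.
\]
By \eqref{label}, the label is unchanged.

(3) We have $\varphi(m)=0$ by (1), and $\psi_{-m}v=\frac s{2m}w$ by \eqref{r1}. So $H_0w=(\theta-3\ka m-\frac s{2m})w$, which gives the stated label. The last claim follows by substitution.

(4) Suppose that $v'\ne0$. Then it generates the module. By Lemma \ref{span}, the lowest component is spanned by $v'$, $\bchi_mv'$, $\bpsi_mv'$ and $\bpsi_m\bchi_mv'$. Comparing charges, $v$ is a multiple of the last vector. Hence $\varphi(m)\ne0$ by (1).
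\end{proof}

\begin{definition}
The \emph{chain} of an $n_0$-extremal vector $v_{n_0}$ is the sequence of $n$-extremal vectors $v_n$ produced by Proposition \ref{refl}. We call $m$ a \emph{gap} if $\psi_{-m}\chi_{-m}v_{m-1}=0$. The gaps of an irreducible module are those of its $n_0$-extremal vector.
\end{definition}

If $\gamma(n)$ denotes the number of gaps $m\le n$, then
\begin{equation}\label{charge}
\chg v_n=\chg v_{n_0}+2(n-n_0)-\gamma(n)\,.
\end{equation}

\subsection{Modules with infinitely many gaps}

For $k\ne0$, every label can be written as
\[
\langle x,y\rangle:=\bigl(kxy,\ k^2(x^2+y^2)\bigr)\,,
\]
uniquely up to $\langle x,y\rangle=\langle y,x\rangle=\langle-x,-y\rangle$. Then $\varphi(t)=k^2(t^2-x^2)(t^2-y^2)$, and at a gap $m$ the label changes by
\begin{equation}\label{rule}
\langle m,y\rangle\longmapsto\langle m,y-1/k\rangle\,.
\end{equation}
Since $W^k=W^{-k}$, we will take $k>0$ whenever $k$ is real and nonzero.

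\begin{proposition}\label{dyn}
An irreducible\/ $W^k$-module has infinitely many gaps if and only if\/ $k=1/q$ for an integer\/ $q\ge2$, and its label is\/ $\langle x,y\rangle$ with\/ $(x,y)\in K_q$ and\/ $x,y\in n_0+\ZZ$. There are\/ $q(q-1)/2$ such labels in each sector, and all of them have\/ $h<3q/4$.
\end{proposition}

\begin{proof}
If $k=0$, then after a gap $m$ the polynomial is $h^2(1-t^2/m^2)$. A further gap requires $h=0$. Since $h$ changes at each gap, and keeps decreasing once it is zero, there are at most two gaps.

Let $k\ne0$ and $q=1/k$. Suppose that the gaps are $m_1<m_2<\cdots$, and that the label after the gap $m_i$ is $\langle m_i,t_i\rangle$. Then $t_i=\pm m_{i+1}$, and \eqref{rule} gives $t_{i+1}=\pm m_i-q$ with the same sign. In particular $q\in\ZZ$, so $q>0$. The equality $t_{i+1}=m_{i+2}$ would give $m_{i+2}<m_i$. Hence $t_i<0$ for $i\ge2$, and
\begin{equation}\label{gaps}
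m_3=q\mp m_1\quad\text{if }\ t_1=\pm m_2\,,\qquad m_{i+2}=m_i+q\quad(i\ge2)\,.
\end{equation}
The sequence defined by \eqref{gaps} is increasing if and only if $m_1<m_2<m_3$. Conversely, in that case all its terms are gaps, by Proposition \ref{refl}(4).

Write the initial label as $\langle m_1,u\rangle$, where $u=t_1+q\in n_0+\ZZ$. The condition $m_1<m_2<m_3$ becomes
\[
-m_1<u<q-m_1\qquad\text{or}\qquad q+m_1<u<2q-m_1\,.
\]
Moreover, $m_1$ is the first gap if and only if $u=0$ or $|u|\ge m_1$. These conditions describe $K_q$, with $(x,y)=(m_1,0)$ for $u=0$ and $(x,y)=(u,m_1)$ otherwise. There are no solutions for $q=1$.

There are $q-1$ points with $y=0$. For fixed $y>0$, the two parts of $K_q$ contain $q-2y$ and $q-2y-1$ points, when these numbers are positive. In each sector the total is $(q-1)+(q-2)+\dots+1$. Finally, $y<q/2$ on $K_q$, so $h=xy/q\le(2q-y)y/q<3q/4$.
\end{proof}

\section{Minimal models}\label{s4}

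In Sections \ref{s4.1}--\ref{s4.3}, we take $k=1/q$ with $q\ge2$. We construct an ideal $J'\subset J$ with a $C_2$-cofinite quotient, find the modules that it annihilates, and deduce that $J'=J$. The other levels are treated in Section \ref{s4.4}.

\subsection{$C_2$-cofiniteness}\label{s4.1}

The vacuum vector is $0$-extremal with label $(0,k^2)=\langle1,0\rangle$. Because $W^k$ is freely generated, its chain in $W^k$ has the single gap $m=1$:
\[
e_1=\chi\,,\qquad e_n=\psi_{-n}\chi_{-n}e_{n-1}\qquad(n\ge2)\,.
\]
The vector $e_n$ has label $\langle1,-q\rangle$, weight $n^2+n-1$ and charge $2n-1$. By Proposition \ref{refl}(4), applied to $W_k$, we have $e_q\in J$. By Proposition \ref{refl}(1), all $e_n$ with $n\ge q$ generate the same ideal. We denote it by $J'$.

We will use the filtration of $W^k$ in which the generators and their derivatives have the \emph{orders}
\[
\chi,\bchi\colon\ \tfrac12\,,\qquad\om\colon\ 1\,,\qquad\psi,\bpsi\colon\ \tfrac32\,,\qquad H\colon\ 2\,.
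\]
Every bracket in \eqref{ope} lowers the total order by at least $1$. Hence $\gr W^k$ is a Poisson vertex algebra, in which the operators $a_{(j)}$, $j\ge0$, are derivations \cite{Li}. As an algebra, it is the free supercommutative algebra on the generators and their derivatives.

\begin{proposition}\label{c2}
The vertex algebra\/ $W^k/J'$ is\/ $C_2$-cofinite.
\end{proposition}

\begin{proof}
The vector $\Theta=\psi_{-q-1}e_q\in J'$ has weight $q^2+2q$ and order $2q$. Its symbol is a nonzero multiple of $\prod_{i=0}^{q-1}\d^i\chi\,\d^i\psi$. Consider
\[
u_r=\Bigl(\prod_{j=r}^{r+q-1}\bchi_{(j)}\bpsi_{(j)}\Bigr)\Theta\in J'\,,\qquad r=0,1\,.
\]
These vectors have order at most $2q$, and their weights are $4q$ and $2q$, respectively.

Let $\ev\colon\gr W^k\to\CC[\om,H]$ be the homomorphism that kills all odd variables and all derivatives. In $\gr W^k$, we have
\[
\ev\begin{pmatrix}[\bchi_\la\d^i\chi]&[\bchi_\la\d^i\psi]\\ {}[\bpsi_\la\d^i\chi]&[\bpsi_\la\d^i\psi]\end{pmatrix}
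=\la^i\begin{pmatrix}0&-\om\\ \om&0\end{pmatrix}+\la^{i+1}\begin{pmatrix}-2&0\\0&2H\end{pmatrix}.
\]
Apply $\ev$ to the class of $u_r$ in order $2q$. A term survives only if the $2q$ derivations act on the $2q$ different odd factors of $\Theta$. So the result is a nonzero multiple of the determinant of the block matrix $\bigl(\ev(\bar a_{(j)}\d^ib)\bigr)$, where $a,b\in\{\chi,\psi\}$, $0\le i<q$ and $r\le j<r+q$. Only the blocks with $j=i$ or $j=i+1$ are nonzero. Hence the determinant is a nonzero multiple of $\om^{2q}$ for $r=0$, and of $H^q$ for $r=1$.

Modulo its odd generators, $W^k/C_2(W^k)$ is $\CC[\om,H]$. The only monomial in $\om,H$ of weight $4q$ and order at most $2q$ is $\om^{2q}$. Thus, up to nonzero scalars, $u_0$ maps to $\om^{2q}$ and $u_1$ maps to $H^q$ plus a multiple of $\om$. All six generators of the $C_2$-algebra of $W^k/J'$ are therefore nilpotent, and it is finite dimensional.
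\end{proof}

\subsection{Irreducible modules}\label{s4.2}

\begin{proposition}\label{kill}
An irreducible\/ $W^k$-module\/ $M$, untwisted or Ramond, is annihilated by\/ $J'$ if and only if it has infinitely many gaps.
\end{proposition}

\begin{proof}
Let $(v_n)$ be the chain of $M$. Suppose first that there are no gaps greater than $n$. We will show that $Y^W(\Theta,z)v_n\ne0$.

Let $M'$ be the span of the vectors obtained from $v_n$ by applying $2q$ modes of $\chi$ and $\psi$, fewer than $q$ of which are modes of $\psi$. The modes of $\chi$ anticommute with those of $\chi$ and $\psi$, while $[\psi_i,\psi_j]=(\chi\psi)_{i+j}$ lowers the number of factors $\psi$. Hence $M'$ is spanned by monomials in distinct modes with indices less than $-n$. Such a monomial with $q-r$ factors $\psi$ has weight at least $r^2$ more than $v_{n+q}$. So $M'$ contains no nonzero vector of the weight of $v_{n+q}$.

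Now expand $Y^W(\Theta,z)v_n$ by repeated use of \eqref{nop} with $t=-n$. The terms with $j\ge1$ have fewer factors $\psi$. Modulo $M'$, we obtain a nonzero multiple of
\[
\Bigl(\prod_{i=0}^{q-1}\d_z^i\chi(z)_+\,\d_z^i\psi(z)_+\Bigr)v_n\,,
\]
where the subscript $+$ retains only the modes with indices less than $-n$. The component of least weight uses the indices $-n-1,\dots,-n-q$ for both fields. It equals $\pm v_{n+q}$ times two Wronskians of distinct powers of $z$, so it is nonzero.

Conversely, suppose that $J'$ does not annihilate $M$. Fix an integer $n\ge q$, and put $v=v_{n_0}$ and $n'=n+n_0$. The field $Y^W(e_n,z)$ is nonzero on $M$. By locality, the vectors that it kills form a submodule. Hence $Y^W(e_n,z)v\ne0$. Let $u$ be the coefficient of the lowest power of $z$ in this series. Then $\chg u=\chg v+2n-1$.

Let $a$ be an odd generator, with $a_jv=0$ for $j\ge j_0$ and $a_je_n=0$ for $j\ge j_1$. For $r=j_1+\Delta_a-1$, which may be negative, the Borcherds identity gives
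\[
\iota_{w,z}(w-z)^r\,Y^W(a,w)Y^W(e_n,z)v=\pm\,\iota_{z,w}(w-z)^r\,Y^W(e_n,z)Y^W(a,w)v\,.
\]
Here $\iota_{w,z}$ and $\iota_{z,w}$ denote the expansions in non-negative powers of $z$ and of $w$, respectively. The right-hand side contains only powers of $w$ greater than $-j_0-\Delta_a$. On the left, the lowest power of $z$ has coefficient $w^rY^W(a,w)u$. Therefore,
\[
a_ju=0\qquad\text{for}\quad j\ge j_0+j_1+\Delta_a-1\,.
\]
For $\chi,\psi$ we can take $j_0+j_1=-n'$, and for $\bchi,\bpsi$ we can take $j_0+j_1=n'+2$. So $u$ is killed by all odd basic modes of negative $n'$-degree, except possibly
\begin{equation}\label{four}
\psi_{-n'}\,,\qquad\bchi_{n'+1}\,,\qquad\bpsi_{n'+1}\,,\qquad\bpsi_{n'+2}\,.
\end{equation}

The vector $u$ generates $M$. Apply Lemma \ref{span} with the modes of positive $n'$-degree on the left. Since $v_{n'}$ has the least $n'$-degree in $M$, it is obtained from $u$ using only modes of charge zero and the modes \eqref{four}, each of the latter at most once. Hence $\chg v_{n'}\ge\chg u-3$, and \eqref{charge} gives $\gamma(n')\le4$. As $n$ is arbitrarily large, $M$ has at most four gaps.
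\end{proof}

\subsection{The maximal ideal}\label{s4.3}

\begin{lemma}\label{bound}
The ideal\/ $J$ has no nonzero vectors of weight less than\/ $2q-2$.
\end{lemma}

\begin{proof}
Let $h\ge1$ be the lowest weight of $J$. In the weight space $J_h$, choose an eigenvector $u$ of $H_0$ of maximal charge. Then $u$ is $0$-extremal. If $\chg u\le0$, the symmetry $\sigma$ shows that all of $J_h$ has charge zero. Then $L_0=[\chi_0,\bpsi_0]$ kills $u$, contrary to \eqref{s}. Thus $\chg u\ge1$.

Consider the chain $(u_n)$ of $u$ inside $W^k$, and let $(h_n,\rho_n)$ be the label of $u_n$. The sequence $h=h_0,h_1,\dots$ is non-increasing. For $n\ge1$, the vector $u_n$ is killed by $\chi_{-1},\dots,\chi_{-n}$ and $\psi_{-2},\dots,\psi_{-n}$. On $\gr W^k$, these operators are the multiplications by the odd variables that make up $e_n$. Hence the symbol of $u_n$ is the symbol of $e_n$ times a polynomial $f$ in the remaining variables. The weight of $f$ is $h_n+1$, so
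\begin{equation}\label{hn}
h_n\ge-1\,.
\end{equation}
The remaining variables of positive charge have weight at least $n+1$. They cannot occur in $f$ when $n>h$, and then $\chg u_n\le2n-1$. By \eqref{charge}, the chain has at least two gaps.

Let $m_1<m_2$ be the first two gaps. By \eqref{rule}, the label of $u$ is $\langle m_1,q\pm m_2\rangle$, and that of $u_{m_2}$ is $\langle m_2,\pm m_1-q\rangle$. So \eqref{hn} gives $m_2(q\mp m_1)\le q$, which excludes the lower sign. If $m_1\le q-2$, then
\[
m_2(q-m_1)\ge(m_1+1)(q-m_1)=q+m_1(q-1-m_1)>q\,,
\]
a contradiction. Therefore $m_1\ge q-1$ and $m_2\ge q$, and $h=m_1(q+m_2)/q\ge2q-2$.
\end{proof}

\begin{proposition}\label{max}
We have\/ $J=J'$. The maximal ideal of\/ $V^\be$ is generated by\/ $\Xi=\xi_{-q}\cdots\xi_{-2}\vac$.
\end{proposition}

\begin{proof}
If $J/J'\ne0$, it has an irreducible subquotient, which is annihilated by $J'$. Its lowest weight is at least $2q-2$ by Lemma \ref{bound}, and is less than $3q/4$ by Propositions \ref{kill} and \ref{dyn}. This is impossible for $q\ge2$.

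The vector $e_q$ is killed by $\chi_j$ for $j\ge-q$ and by $\bchi_j$ for $j>q$. Hence $e_q=\chi_{-q}\cdots\chi_{-1}\Xi'$, where $\Xi'\in V^\be$ has charge $q-1$ and weight $2+3+\dots+q$. The vectors $e_q$ and $\Xi'$ generate the same ideal of $W^k$. By Section \ref{s2.3}, this bigraded component of $V^\be$ is one dimensional, so it remains to see that $\Xi\ne0$.

The vectors $\psi_{-j}\cdots\psi_{-2}\vac$ are killed by all $\chi_m$ with $m>0$, so their components in $F\otimes V^\be$ involve no $\bchi_{-m}$. Since $\psi$ anticommutes with $\chi$, we get $\Xi=\pm\pi(\psi_{-q}\cdots\psi_{-2}\vac)$. This is nonzero, because $\Ker\pi$ is spanned by the PBW monomials that begin with a mode of $\chi$ or $\bchi$, when these modes are ordered first.
\end{proof}

\subsection{The remaining levels}\label{s4.4}

When the gaps stop, the label becomes constant along the chain. We will obtain a new module by continuing it from large $n$ back to $n=0$.

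\begin{lemma}\label{poly}
Let\/ $k\in\CC$, and let\/ $a\in W^k$ be homogeneous of charge zero. There is a polynomial\/ $f_a$ such that\/ $a_0v=f_a(n,h,\rho)v$ for all\/ $n\in\ZZ_+$ and all\/ $n$-extremal vectors\/ $v$ with label\/ $(h,\rho)$.
\end{lemma}

\begin{proof}
We use induction on the weight, the case $a=\vac$ being clear. We may assume that $a=g_{(-1)}b$, where $g$ is a generator or one of its derivatives. Apply \eqref{nop} for the zero mode to $v$, with $t=-n$, $0$ or $n+1$ according as $\chg g=1$, $0$ or $-1$. For $i<t$, the mode $b_{-i}$ has negative $n$-degree and kills $v$. So the right-hand side is $b_0g_0v$ if $\chg g=0$, and is zero otherwise. In the first case, $g_0$ is a multiple of $L_0$ or $H_0$, whose eigenvalues are polynomials by \eqref{label} and \eqref{s}. The left-hand side is $a_0v$ plus zero modes of vectors of smaller weight, with coefficients polynomial in $n$.
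\end{proof}

\begin{proposition}\label{inf}
If\/ $k\ne\pm1/q$ for all integers\/ $q\ge2$, then\/ $W_k$ has infinitely many irreducible untwisted modules.
\end{proposition}

\begin{proof}
Let $M$ be an irreducible untwisted $W_k$-module with label $(h,\rho)$ and with at least one gap; for example, $M=W_k$. By Proposition \ref{dyn}, the vectors $v_n$ of its chain have a constant label $(h',\rho')$ for large $n$. Here $h-h'$ is the sum of the gaps, a positive integer. For $a\in J$ of charge zero, $f_a(n,h',\rho')$ vanishes for all large $n$, and hence also for $n=0$.

Let $M'$ be the irreducible $W^k$-module whose $0$-extremal vector $v'$ has label $(h',\rho')$. The vectors $a_jv'$ with $a\in J$ and $j\in\ZZ$ span a bigraded submodule. It does not contain $v'$, because $a_0v'=0$ for all $a\in J$ of charge zero. So it is zero, and by locality $J$ annihilates $M'$.

By Proposition \ref{refl}(3), the polynomial of $(h',\rho')$ vanishes at the last gap of $M$. So $M'$ has a gap as well, and we can repeat the construction indefinitely. The lowest weight drops at each step.
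\end{proof}

\subsection{Classification theorem}

\begin{theorem}[Minimal models]\label{main}
Let\/ $\be=\frac32-6k^2\in\CC$. The following conditions are equivalent$:$
\begin{enumerate}
\item $V_\be$ is\/ $C_2$-cofinite$;$
\item $V_\be$ has finitely many irreducible modules$;$
\item $\be=\frac32-\frac6{q^2}$ for an integer\/ $q\ge2$.
\end{enumerate}
In this case, $V_\be$ is the quotient of\/ $V^\be$ by the ideal generated by\/ $\xi_{-q}\cdots\xi_{-2}\vac$. It has exactly\/ $q(q-1)/2$ irreducible modules, one of lowest weight\/ $xy/q$ for each\/ $(x,y)\in K_q\cap\ZZ^2$. The algebra\/ $W_k$ has in addition exactly\/ $q(q-1)/2$ irreducible Ramond modules. They correspond to\/ $(x,y)\in K_q\cap(\frac12+\ZZ)^2$, and\/ $L_0=\frac{xy}q-\frac18$ on the lowest vector.
\end{theorem}

\begin{proof}
By Proposition \ref{vacuum}, we may replace $V_\be$ with $W_k$. A $C_2$-cofinite vertex algebra has a finite-dimensional Zhu algebra \cite{Z,DK}, so (1) implies (2). Proposition \ref{inf} shows that (2) implies (3), and Proposition \ref{c2} that (3) implies (1). The presentation is Proposition \ref{max}. Since $J=J'$, the lists of modules follow from Lemma \ref{hw} and Propositions \ref{dyn} and \ref{kill}. The weights are given by \eqref{s}.
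\end{proof}

\begin{corollary}\label{cor}
The simple principal\/ $W$-algebra\/ $W_k$ of\/ $\mathfrak{psl}(2|2)$ is\/ $C_2$-cofinite if and only if\/ $k=\pm1/q$ for an integer\/ $q\ge2$. The algebras\/ $W_{1/q}$ are pairwise non-isomorphic, and none of them is rational.
\end{corollary}

\begin{proof}
They are distinguished by the number of irreducible modules, so only the last claim needs a proof. On $V_\be$ we have $L_0=[\eta,\bxi_0]$. By \eqref{L0}, this operator is invertible in each positive weight. There $\eta$ is an acyclic odd differential, so the superdimension is zero. Hence the supercharacter of $W_k=F\otimes V_\be$ is
\[
f(\tau)=e^{\pi i\tau/6}\prod_{m\ge1}(1-e^{2\pi im\tau})^2\,,
\]
the square of the Dedekind function. It satisfies $f(-1/\tau)=-i\tau f(\tau)$.

For a $C_2$-cofinite $\ZZ$-graded vertex operator superalgebra with a semisimple Zhu algebra, the supertrace functions of the irreducible modules span an $SL_2(\ZZ)$-invariant space \cite{E}. In that case, $\tau f(\tau)$ would be a finite sum of power series in $e^{2\pi i\tau}$ multiplied by exponentials, which is impossible. So the Zhu algebra of $W_k$ is not semisimple.
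\end{proof}

\section{Polymers and percolation}\label{s5}

We now spell out the first nontrivial minimal model, and then prove the decoupling rule that led Gurarie and Ludwig to their two values of $\be$. For the Virasoro algebra, we use the notation
\[
c(t)=13-6t-\frac6t\,,\qquad h_{r,s}(t)=\frac{(rt-s)^2-(t-1)^2}{4t}\,.
\]
Thus $c(\frac32)=0$, and we set $h_{r,s}=h_{r,s}(\frac32)=\frac1{24}\bigl((3r-2s)^2-1\bigr)$.

\subsection{The minimal model at $\be=5/6$}

For $q=2$, the relation is $\xi=0$, and $V_0=\CC$. For $q\ge3$, Lemma \ref{bound} shows that $\om,\ell,\xi,\bxi$ remain linearly independent in $V_\be$. In particular, $L_0$ is not semisimple on $V_\be$.

For $q=3$, Theorem \ref{main} gives three untwisted and three Ramond modules:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc}
(x,y)&(1,0)&(2,0)&(1,1)&(\frac92,\frac12)&(\frac32,\frac12)&(\frac12,\frac12)\\ \hline
L_0&0&0&\frac13&\frac58&\frac18&-\frac1{24}
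\end{array}
\]
These are the six Kac weights $h_{r,s}$ with $1\le r\le2$ and $1\le s\le3$.

The defining relation of $V_{5/6}$ is $\xi_{-3}\xi=0$. Applying $\bet$ gives $L_{-3}\xi=\xi_{-3}\om$. By skew-symmetry \cite[Section 3.5]{BV}, we have $\xi_{-3}\om=(L_{-2}L_{-1}-\frac16L_{-1}^3)\xi$. Hence
\[
\bigl(L_{-1}^3-6L_{-2}L_{-1}+6L_{-3}\bigr)\xi=0\,,
\]
so $\xi$ is the degenerate field of weight $h_{3,1}=2$.

\begin{proposition}
For\/ $\be=\frac32-\frac6{q^2}$ with\/ $q\ge3$, the lowest weight in\/ $V_\be$ of charge\/ $j\ge0$ is the sum of the first\/ $j$ positive integers that are not congruent to\/ $0$ or\/ $1$ modulo\/ $q$. For\/ $\be=\frac56$, it equals\/ $j(3j+1)/2=h_{2j+1,1}$.
\end{proposition}

\begin{proof}
By \eqref{gaps}, the gaps of $W_k$ are $1,q,q+1,2q,2q+1,\dots$. The $n$-extremal vector of $W_k$ has the form $\chi_{-n}\cdots\chi_{-1}a$ with $a\in V_\be$. The charge of $a$ is the number of non-gaps up to $n$, and its weight is their sum. A vector of $V_\be$ with the same charge and a smaller weight would give a vector of $W_k$ of smaller $n$-degree.
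\end{proof}

The numbers $j(3j+1)/2$ are the boundary exponents predicted in \cite{DS} for $2j$ mutually avoiding dilute polymers. The percolation value $\be=-\frac58$ corresponds to $k^2=\frac{17}{48}$. By Theorem \ref{main}, $V_{-5/8}$ has infinitely many irreducible modules and is not $C_2$-cofinite.

\subsection{Decoupling of null vectors}

Gurarie and Ludwig considered operators $L_n$ and $l_n$, where the $L_n$ satisfy the Virasoro relations with $c=0$ and
\begin{equation}\label{gl}
[L_n,l_m]=(n-m)l_{n+m}+nL_{n+m}+\frac\be6(n^3-n)\delta_{n,-m}\,.
\end{equation}
They computed, level by level, the value of $\be$ for which a Virasoro null vector decouples from the $l_n$, and conjectured that the pattern persists \cite{GL1,GL2}. The proof below makes rigorous the expression for $\be$ as a derivative in $c$ that they obtained from the replica method \cite{GL1}.

We need the following results of Feigin and Fuchs \cite{FF}. There is an element $D_t=L_{-1}^{rs}+\cdots$ of degree $rs$ in the $L_{-i}$, with coefficients in $\CC[t^{\pm1}]$, that produces a singular vector in the Verma module with parameters $c(t)$ and $h_{r,s}(t)$. Suppose that operators $\phi_m$ satisfy $[L_n,\phi_m]=((\Delta-1)n-m)\phi_{n+m}$, and that $\phi_mv=0$ for $m>0$. Commuting $\phi_{rs}$ to the right gives $\phi_{rs}D_tv=p(t,\Delta)\phi_0v$, where
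\begin{equation}\label{ff}
p(t,\Delta)=\prod_{i=0}^{r-1}\prod_{j=0}^{s-1}\bigl(\Delta-h_{2i+1,2j+1}(t)\bigr)\,.
\end{equation}

\begin{theorem}\label{decouple}
Assume \eqref{gl}, and let\/ $v$ satisfy\/ $L_0v=h_{r,s}v$ and\/ $L_nv=l_nv=0$ for\/ $n>0$. Then, for some nonzero constant\/ $C$ depending only on\/ $r$ and\/ $s$,
\[
l_{rs}D_{3/2}\,v=\begin{cases}
C(\be-\frac56)v&\text{if }\ r\ge2,\ s\le2\,,\\[2pt]
C(\be+\frac58)v&\text{if }\ r=1,\ s\ge3\,,\\[2pt]
0&\text{if }\ r\ge2,\ s\ge3\,.
\end{cases}
\]
\end{theorem}

\begin{proof}
Add a central term $\frac\alpha6(n^3-n)\delta_{n,-m}$ to $[L_n,\phi_m]$. It contributes only to the last commutator in each monomial. Hence
\[
\phi_{rs}D_tv=p(t,\Delta)\phi_0v+\alpha\,e(t,\Delta)v
\]
for some $e\in\CC[t^{\pm1},\Delta]$. We use this formula twice. First, take $\phi_m=L_m$ in the Verma module, so that $\Delta=2$ and $\alpha=c(t)/2$. This gives
\begin{equation}\label{d1}
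p(t,2)\,h_{r,s}(t)+\tfrac12c(t)\,e(t,2)=0\,.
\end{equation}
Second, take $\phi_m=L_m+\varepsilon l_m$ with $\varepsilon^2=0$. By \eqref{gl}, we have $\Delta=2+\varepsilon$ and $\alpha=\varepsilon\be$. With all functions evaluated at $(t,\Delta)=(\frac32,2)$, the coefficient of $\varepsilon$ is
\[
l_{rs}D_{3/2}\,v=p\,l_0v+(h_{r,s}\,\d_\Delta p+\be e)v\,.
\]

A factor of \eqref{ff} vanishes at this point if and only if $3i-2j=3$ or $-4$. In the first case of the theorem, this happens only for $(i,j)=(1,0)$, and in the second only for $(0,2)$. In the third case, both of these factors occur. So $p=0$ in all cases. Differentiating \eqref{d1} and using $c'(\frac32)=-\frac{10}3$, we get $e=\frac35h_{r,s}\,\d_tp$. Therefore,
\[
l_{rs}D_{3/2}\,v=h_{r,s}\bigl(\d_\Delta p+\tfrac35\be\,\d_tp\bigr)v\,.
\]
In the third case, both derivatives vanish. In the first two, $h_{r,s}\,\d_\Delta p\ne0$. Since $h_{3,1}(t)=2t-1$ and $h_{1,5}(t)=\frac6t-2$, we have $\d_tp=-2\,\d_\Delta p$ and $\d_tp=\frac83\,\d_\Delta p$, respectively. This gives the factors $1-\frac65\be$ and $1+\frac85\be$.
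\end{proof}

\begin{thebibliography}{FGST}

\bibitem[Ab]{Ab} T. Abe, \emph{A $\ZZ_2$-orbifold model of the symplectic fermionic vertex operator superalgebra}, Math. Z. \textbf{255} (2007).

\bibitem[AM1]{AM1} D. Adamovi\'c and A. Milas, \emph{On the triplet vertex algebra $\mathcal W(p)$}, Adv. Math. \textbf{217} (2008).

\bibitem[AM2]{AM2} D. Adamovi\'c and A. Milas, \emph{On $W$-algebras associated to $(2,p)$ minimal models and their representations}, arXiv:0908.4053.

\bibitem[AV]{AV} D. Adamovi\'c and I. Vukorepa, \emph{A $C_2$-cofinite non-rational principal $W$-algebra of type $D_4$}, arXiv:2611.28661.

\bibitem[BV]{BV} B. Bakalov and J. J. Villarreal, \emph{Logarithmic vertex algebras}, arXiv:2107.10206 (version of August 2021).

\bibitem[BPZ]{BPZ} A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nuclear Phys. B \textbf{241} (1984).

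\bibitem[BBG]{BBG} J. Brown, J. Brundan and S. M. Goodwin, \emph{Principal $W$-algebras for $GL(m|n)$}, Algebra Number Theory \textbf{7} (2013).

\bibitem[DK]{DK} A. De Sole and V. G. Kac, \emph{Finite vs affine $W$-algebras}, Jpn. J. Math. \textbf{1} (2006).

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Progr. Math. 112, Birkh\"auser, 1993.

\bibitem[DS]{DS} B. Duplantier and H. Saleur, \emph{Exact surface and wedge exponents for polymers in two dimensions}, Phys. Rev. Lett. \textbf{57} (1986).

\bibitem[E]{E} J. van Ekeren, \emph{Modular invariance for twisted modules over a vertex operator superalgebra}, Comm. Math. Phys. \textbf{322} (2013).

\bibitem[FRR]{FRR} Z. Fehily, C. Raymond and D. Ridout, \emph{The principal W-algebra of $\mathfrak{psl}_{2|2}$}, SIGMA \textbf{22} (2026), 030; arXiv:2509.04795.

\bibitem[FF]{FF} B. L. Feigin and D. B. Fuchs, \emph{Representations of the Virasoro algebra}, in: Representation of Lie groups and related topics, Gordon and Breach, 1990.

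\bibitem[FGST]{FGST} B. L. Feigin, A. M. Gainutdinov, A. M. Semikhatov and I. Yu. Tipunin, \emph{Logarithmic extensions of minimal models: characters and modular transformations}, Nuclear Phys. B \textbf{757} (2006).

\bibitem[FST]{FST} B. L. Feigin, A. M. Semikhatov and I. Yu. Tipunin, \emph{Equivalence between chain categories of representations of affine $sl(2)$ and $N=2$ superconformal algebras}, J. Math. Phys. \textbf{39} (1998).

\bibitem[GS]{GS} M. Gorelik and V. Serganova, \emph{Integrable modules over affine Lie superalgebras $\mathfrak{sl}(1|n)^{(1)}$}, arXiv:1711.09443.

\bibitem[GL1]{GL1} V. Gurarie and A. W. W. Ludwig, \emph{Conformal algebras of 2D disordered systems}, arXiv:cond-mat/9911392.

\bibitem[GL2]{GL2} V. Gurarie and A. W. W. Ludwig, \emph{Conformal field theory at central charge $c=0$ and two-dimensional critical systems with quenched disorder}, arXiv:hep-th/0409105.

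\bibitem[Li]{Li} H. Li, \emph{Vertex algebras and vertex Poisson algebras}, Commun. Contemp. Math. \textbf{6} (2004).

\bibitem[MR]{MR} P. Mathieu and D. Ridout, \emph{From percolation to logarithmic conformal field theory}, Phys. Lett. B \textbf{657} (2007).

\bibitem[Mo]{Mo} A. I. Molev, \emph{Odd reflections in the Yangian associated with $\mathfrak{gl}(m|n)$}, Lett. Math. Phys. \textbf{112} (2022).

\bibitem[W]{W} W. Wang, \emph{Rationality of Virasoro vertex operator algebras}, Internat. Math. Res. Notices (1993), no. 7.

\bibitem[Z]{Z} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996).

\end{thebibliography}

\end{document}
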